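\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cf}{cf}
\newcommand{\rest}{{\upharpoonright}}

\begin{document}
\title{Prescribing the Whitehead modules of a principal ideal domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eklof and Shelah found a slender p.i.d.\ of size $2^{\kappa}$ over which all
$\aleph_1$-free $\kappa$-generated modules are Whitehead. We show in ZFC that,
for each uncountable $\mu$, every p.i.d.\ has an extension with the same primes
whose $\kappa$-generated Whitehead modules are exactly the $\mu$-free ones. We
determine all possible completions, and all possible sizes $\geq 2^{\aleph_0}$,
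of rings with the Eklof--Shelah property. For $\kappa=\aleph_1$ it is consistent
that such a ring has size $\aleph_1$.
\end{abstract}

\maketitle

An $R$-module $M$ is called \textit{Whitehead} when $\Ext^1_R(M,R)=0$. Shelah
\cite{Sh74} showed that ZFC does not decide whether Whitehead groups are free.
Over a complete discrete valuation ring all torsion-free modules are Whitehead
\cite[XII.1.17]{EM}. As in \cite{ES}, all other principal ideal domains
(p.i.d.'s) will be called \textit{slender}, and fields are not counted as
p.i.d.'s. A module is \textit{$\kappa$-generated} if it has a set of at most
$\kappa$ generators, and \textit{$\mu$-free} if its submodules with fewer than
$\mu$ generators are free. The letters $\kappa$ and $\mu$ always denote
uncountable cardinals.

Becker, Fuchs and Shelah \cite{BFS} proved from V = L that Whitehead modules over
slender p.i.d.'s of size $\leq\aleph_1$ are free. Let us call a slender p.i.d.\ a
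\textit{$W_\kappa$-ring} if all its $\aleph_1$-free $\kappa$-generated modules are
Whitehead. The main result of Eklof and Shelah \cite[Theorems 1 and 6]{ES} is
that, in ZFC, there is a local $W_\kappa$-ring of size $2^{\kappa}$. They also
gave rings at the opposite extreme, whose small Whitehead modules are all free,
and under V = L they described the larger Whitehead modules over both kinds of
ring \cite[Theorem 2 and Corollary 3]{ES}. We know of no later improvement of
their main result, and we strengthen it here in three ways.

First, the Whitehead modules can be prescribed exactly, up to the size of the
ring, and so can the primes. Call a domain $R'$ containing a p.i.d.\ $R$ a
\textit{tight extension} of $R$ if each element of $R'$ is a unit multiple of an
element of $R$, and non-units of $R$ remain non-units in $R'$. Then $I\mapsto IR'$
is a bijection between the ideals of the two rings, so $R'$ is a p.i.d.\ with the
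same primes as $R$. A \textit{filtration} of $M$ is a continuous well-ordered
chain of submodules $M_\alpha$ which starts at $0$ and has union $M$; its
\textit{factors} are the modules $M_{\alpha+1}/M_\alpha$.

\begin{theorem}\label{A}
Let $D$ be any p.i.d., let $\kappa,\mu$ be uncountable, and let
$\lambda=\lambda^{\kappa}\geq|D|$. Then $D$ has a slender tight extension $R$ of
size $\lambda$ such that a $\lambda$-generated $R$-module is Whitehead if and only
if it has a filtration with $\mu$-free $\kappa$-generated factors. In particular,
a $\kappa$-generated $R$-module is Whitehead if and only if it is $\mu$-free.
\end{theorem}

The case $D=\mathbb{Z}_{(p)}$, $\mu=\aleph_1$, $\lambda=2^\kappa$ contains the
theorem of Eklof and Shelah, and gives their description of the Whitehead modules
without V = L in all ranks $\leq|R|$. The cases $\aleph_2\leq\mu\leq\kappa$ lie
between their two extremes. Some bound on the rank is needed: for $\mu>\kappa$ the
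condition in the theorem is freeness, and it is consistent that every p.i.d.\ has
non-free Whitehead modules \cite{T}.

Second, we find exact conditions for the existence of $W_\kappa$-rings, again in
ZFC.

\begin{theorem}\label{B}
(1) Every $W_\kappa$-ring $R$ satisfies $|R|\geq\kappa$ and
$|R|^{\kappa}=|R|+2^{\aleph_0}$.

(2) A cardinal $\lambda\geq2^{\aleph_0}$ is the size of a $W_\kappa$-ring if and
only if $\lambda^\kappa=\lambda$.

(3) A complete discrete valuation ring $S$ is the completion of a local
$W_\kappa$-ring if and only if $|S|^\kappa=|S|$.
\end{theorem}

Write $J_p$ for the ring of $p$-adic integers.

\begin{corollary}\label{cor}
If $2^{\aleph_0}<2^\kappa$, the least size of a $W_\kappa$-ring is $2^\kappa$.
Some subring of $J_p$ is a $W_\kappa$-ring if and only if
$2^{\aleph_0}=2^{\kappa}$. \qed
\end{corollary}

Third, the size $2^{\aleph_1}$ in \cite[Theorem 1]{ES} can consistently be lowered
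to $\aleph_1$. By Theorem \ref{B}(1) it cannot be lowered further, and it cannot
be lowered at all under CH.

\begin{theorem}\label{C}
If ZFC is consistent, then so is ZFC $+$ $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$ $+$
``some subring of $J_p$ of size $\aleph_1$ is a $W_{\aleph_1}$-ring.''
\end{theorem}

We use three known facts. By Pontryagin's Criterion, a module over a p.i.d.\ is
$\aleph_1$-free if and only if it is torsion-free and each finite subset lies in a
finitely generated pure submodule \cite[\S IV.2]{EM}. By Eklof's Lemma, a module
having a filtration with Whitehead factors is Whitehead \cite[\S XII.1]{EM}. By
the theorem of Raynaud and Gruson, if $R'$ is a faithfully flat commutative
$R$-algebra and $R'\otimes_RM$ is projective over $R'$, then $M$ is projective
(\cite{RG}; see \cite[Tag 05A9]{St}).

\section{Proof of Theorem \ref{A}}

We consider exact sequences of $R$-modules
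\begin{equation}\label{seq}
0\rightarrow R\rightarrow E\rightarrow M\rightarrow0 .
\end{equation}
We write $e$ for the image of $1$ in $E$, and $\bar b$ for the image in $M$ of
$b\in E$. Say that (\ref{seq}) \textit{splits over} a domain $R'\supseteq R$ if
there is an $R$-linear $f:E\rightarrow R'$ with $f(e)=1$. Equivalently, the
sequence splits after tensoring with $R'$.

As in \cite[Proposition 4]{ES}, we split a sequence by adjoining indeterminates
and localizing. The additional point is that the K\"ahler differentials of the
resulting ring record the module $M$. This will let us show that no unintended
module becomes Whitehead.

\begin{proposition}\label{step}
Let $R$ be a p.i.d.\ with a subring $D$, and let (\ref{seq}) be given with $M$
$\aleph_1$-free. There are a tight extension $R^+$ of $R$ of size at most
$|R|+|M|$, an $R$-linear $f:E\rightarrow R^+$ with $f(e)=1$, and an exact sequence
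\[
0\rightarrow R^+\otimes_R\Omega_{R/D}\rightarrow\Omega_{R^+/D}
\rightarrow R^+\otimes_RM\rightarrow0
\]
in which the first map is the canonical one and the second takes $d(f(b))$ to
$1\otimes\bar b$.
\end{proposition}

\noindent\textsc{Proof}. Let $A=\Sym_R(E)/(e-1)$, the usual coordinate ring of the
space of splittings. For a finitely generated pure submodule $N$ of $M$, let $E_N$
be its preimage in $E$ and let $A_N=\Sym_R(E_N)/(e-1)$. These $N$ form a directed
family with union $M$, so $A=\varinjlim A_N$. If $b_1,\dots,b_n$ lift a basis of
$N$, then $e,b_1,\dots,b_n$ is a basis of $E_N$, and $A_N$ is the polynomial ring
$R[b_1,\dots,b_n]$. When $N\subseteq N'$, a basis of $N$ extends to one of $N'$,
so $A_{N'}$ is a polynomial ring over $A_N$. Thus $A$ is a domain.

Let $U$ consist of the elements of $A$ which are divisible by no prime of $R$.
Then $U\cap A_N$ is the set of primitive polynomials, so $U$ is multiplicatively
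closed by Gauss's Lemma. Put $R^+=U^{-1}A$. Each element of $A$ has the form $ru$
with $r\in R$ and $u\in U$, and $pA\cap U=\emptyset$ for each prime $p$ of $R$.
Hence $R^+$ is tight. Let $f$ be the natural map.

Since $A_N$ is a polynomial ring over $R$, the sequence
\[
0\rightarrow A_N\otimes_R\Omega_{R/D}\rightarrow\Omega_{A_N/D}
\rightarrow\Omega_{A_N/R}\rightarrow0
\]
is exact, and $1\otimes\bar b\mapsto db$ is an isomorphism of $A_N\otimes_RN$ with
$\Omega_{A_N/R}$. All these maps are natural in $N$. Differentials commute with
direct limits and with localization, and both operations are exact. This gives
the required sequence. \qed

\medskip

The next lemma bounds the class of Whitehead modules from above. Sending the
relations of a module to independent transcendentals is the idea of
\cite[Theorem 2]{ES}. We then differentiate, where that proof uses automorphisms
and a stationary set.

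\begin{lemma}\label{der}
Let $R$ be a p.i.d., $\lambda$ an infinite cardinal, and $d:R\rightarrow\Omega$ a
derivation into an $R$-module with a filtration $(\Omega_\alpha:\alpha<\lambda)$.
Suppose that $T\subseteq\lambda$ has size $\lambda$ and that for each
$\alpha\in T$ there is $t_\alpha\in R$ such that $\Omega_{\alpha+1}/\Omega_\alpha$
is free of rank one on $dt_\alpha+\Omega_\alpha$. Then every $\lambda$-generated
Whitehead module has a filtration each of whose factors embeds in some
$\Omega_{\alpha+1}/\Omega_\alpha$.
\end{lemma}

\noindent\textsc{Proof}. Write the module as $M=F/K$, where $F$ is free on
$\{y_j:j<\lambda\}$ and $K$ is free on $\{w_i:i<\rho\}$, with $\rho\leq\lambda$.
Let $w_i=\sum_ja_{ij}y_j$. By recursion on $i$ choose distinct $\sigma(i)\in T$
such that $da_{ij}\in\Omega_{\sigma(i)}$ for all $j$. This is possible because,
for a given $i$, only finitely many $a_{ij}$ are non-zero, so fewer than $\lambda$
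members of $T$ are excluded.

Since $M$ is Whitehead, the map $w_i\mapsto t_{\sigma(i)}$ extends to a
homomorphism $F\rightarrow R$. So there are $x_j\in R$ with
$\sum_ja_{ij}x_j=t_{\sigma(i)}$ for all $i$. Define an $R$-linear
$\Phi:F\rightarrow\Omega$ by $\Phi(y_j)=dx_j$. By the Leibniz rule,
\begin{equation}\label{leib}
\Phi(w_i)=dt_{\sigma(i)}-\sum_jx_j\,da_{ij}\in dt_{\sigma(i)}+\Omega_{\sigma(i)} .
\end{equation}
The modules $F_\alpha=\Phi^{-1}(\Omega_\alpha)$ form a continuous chain with union
$F$. If $w=\sum r_iw_i\neq0$ and $\beta$ is the largest $\sigma(i)$ with
$r_i\neq0$, then (\ref{leib}) shows that $w\in F_{\beta+1}\setminus F_\beta$.
Therefore $K\cap F_\alpha=\bigoplus_{\sigma(i)<\alpha}Rw_i$.

Let $M_\alpha=(F_\alpha+K)/K$, so that
\[
M_{\alpha+1}/M_\alpha\cong F_{\alpha+1}/(F_\alpha+(K\cap F_{\alpha+1})).
\]
If $\alpha$ is not a value of $\sigma$, this is $F_{\alpha+1}/F_\alpha$, which
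$\Phi$ embeds in $\Omega_{\alpha+1}/\Omega_\alpha$. If $\alpha=\sigma(i)$, then
$F_{\alpha+1}=F_\alpha+Rw_i$ by (\ref{leib}), and the quotient is zero. Finally,
$M_0\cong F_0$ is free, so we may precede the chain by a filtration of $M_0$ with
factors $R$. These factors are allowed because $T\neq\emptyset$. \qed

\medskip

A tight extension of a tight extension is tight, and the union of a chain of tight
extensions is tight over each member. A tight extension $R\subseteq R'$ is
faithfully flat. It follows that
\begin{equation}\label{desc}
M\text{ is $\mu$-free over }R\iff R'\otimes_RM\text{ is $\mu$-free over }R'.
\end{equation}
Indeed, a submodule of $R'\otimes M$ with fewer than $\mu$ generators lies in
$R'\otimes N$ for some $N\subseteq M$ with fewer than $\mu$ generators; and $N$ is
free if and only if $R'\otimes N$ is, by the theorem of Raynaud and Gruson.

\begin{lemma}\label{union}
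Let $R$ be the union of a chain $(R_\beta:\beta<\lambda)$ of tight extensions,
where $\cf\lambda>\kappa$. Suppose that, for each $\beta$, every sequence
(\ref{seq}) over $R_\beta$ with $\mu$-free $\kappa$-generated last term splits over
$R$. Then all $\mu$-free $\kappa$-generated $R$-modules are Whitehead.
\end{lemma}

\noindent\textsc{Proof}. Let $F/K$ be $\mu$-free, where $F$ and $K$ have bases
$\{y_j\}$ and $\{w_i\}$ of size $\leq\kappa$, and let $\psi:K\rightarrow R$ be
linear. Choose $\beta$ so that $R_\beta$ contains all $\psi(w_i)$ and all
coordinates of the $w_i$. Put $F'=\bigoplus R_\beta y_j$ and
$K'=\bigoplus R_\beta w_i$. Then $R\otimes_{R_\beta}F'/K'\cong F/K$, so $F'/K'$ is
$\mu$-free by (\ref{desc}). Hence the pushout of
$0\rightarrow K'\rightarrow F'\rightarrow F'/K'\rightarrow0$ along
$\psi\rest K':K'\rightarrow R_\beta$ splits over $R$. This means that
$\psi\rest K'$ extends to an $R_\beta$-linear map $F'\rightarrow R$. The induced
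$R$-linear map on $F$ extends $\psi$. \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{A}.} By K\"onig's Theorem,
$\cf\lambda>\kappa$. Partition $\lambda$ into sets $T$ and $T_\beta$
($\beta<\lambda$), each of size $\lambda$, with $T_\beta\cap\beta=\emptyset$. We
build a continuous chain $(R_\alpha:\alpha<\lambda)$ of tight extensions of
$R_0=D$, each of size $\leq\lambda$.

Up to isomorphism there are at most $\lambda^\kappa=\lambda$ sequences (\ref{seq})
over $R_\beta$ with $\mu$-free $\kappa$-generated last term. As soon as $R_\beta$
is defined, list them with index set $T_\beta$, allowing repetitions. If
$\alpha\in T_\beta$, tensor the sequence of index $\alpha$ with $R_\alpha$. If
$\alpha\in T$, take instead the split sequence with last term $R_\alpha$. In both
cases we have a sequence over $R_\alpha$ whose last term $N_\alpha$ is $\mu$-free
and $\kappa$-generated, and we let $R_{\alpha+1}=R_\alpha^+$ be given by
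Proposition \ref{step}.

The union $R$ of the chain is tight over $D$. It has size $\lambda$, since an
indeterminate $t_\alpha$ is adjoined at each $\alpha\in T$. By Lemma \ref{union}
and Eklof's Lemma, every module with a filtration of the stated kind is Whitehead.

For the converse, let $\Omega=\Omega_{R/D}$ and
$\Omega_\alpha=R\otimes_{R_\alpha}\Omega_{R_\alpha/D}$. As $R$ is flat over
$R_{\alpha+1}$, Proposition \ref{step} gives exact sequences
\[
0\rightarrow\Omega_\alpha\rightarrow\Omega_{\alpha+1}\rightarrow
R\otimes_{R_\alpha}N_\alpha\rightarrow0 .
\]
Since $\Omega_0=0$ and differentials commute with direct limits, the
$\Omega_\alpha$ form a filtration of $\Omega$. Its factors are $\mu$-free and
$\kappa$-generated, and so are their submodules. For $\alpha\in T$ the factor is
free on the class of $dt_\alpha$. So Lemma \ref{der} gives every
$\lambda$-generated Whitehead module a filtration of the stated kind.

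A module with such a filtration is $\mu$-free, since the induced filtration on a
submodule with fewer than $\mu$ generators has free factors. This proves the last
assertion. It also shows that the torsion-free module $R[1/p]$, for $p$ a prime,
is not Whitehead. Hence $R$ is slender. \qed

\medskip

Lemma \ref{der} applies to familiar rings too. Let $k$ be an uncountable field of
characteristic $0$ with transcendence basis $\{t_\alpha:\alpha<|k|\}$. Then
$\Omega_{k[X]/\mathbb{Q}[X]}$ is free on the $dt_\alpha$, so Whitehead
$k[X]$-modules of size $\leq|k|$ are free. This covers $\mathbb{C}[X]$ as well as
the ring of \cite[Theorem 2]{ES}.

The proof of Theorem \ref{A} used only a few properties of $\mu$-freeness, and it
gives the following statement without change.

\begin{theorem}\label{gen}
Let $D,\kappa,\lambda$ be as in Theorem \ref{A}. For each tight extension $R$ of
$D$ let $\mathcal{C}(R)$ be a class of $\aleph_1$-free $R$-modules which contains
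$R$ and is closed under isomorphism and submodules. Suppose that
$M\in\mathcal{C}(R)$ if and only if $R'\otimes_RM\in\mathcal{C}(R')$, whenever $R'$
is tight over $R$. Then $D$ has a slender tight extension $R$ of size $\lambda$
over which a $\lambda$-generated module is Whitehead if and only if it has a
filtration whose factors are $\kappa$-generated members of $\mathcal{C}(R)$. \qed
\end{theorem}

\section{Proof of Theorem \ref{B}}

We recall two standard facts. For a field $k$, the space $k^\omega$ has dimension
$|k|^{\aleph_0}$. Over a discrete valuation ring with prime $p$, the $p$-adic
completion of a torsion-free module $H$ is the completion of a free module of rank
$\dim H/pH$.

We begin with the necessary conditions. Part (a) below is a counting argument of
the kind introduced by Chase \cite{Ch}; compare also \cite{BS}.

\begin{proposition}\label{nec}
Let $R$ be a $W_\kappa$-ring, $p$ a prime of $R$, and $S$ the $p$-adic completion
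of $R$. Then (a) $|S|^\kappa=|S|$; (b) $|S|=|R|+2^{\aleph_0}$; and
(c) $|R|\geq\kappa$.
\end{proposition}

\noindent\textsc{Proof}. Let $k=R/pR$ and let $Q$ be the quotient field of $R$.
Since $|k|\leq|R|\leq|S|=|k|^{\aleph_0}$, we have $|R|^{\aleph_0}=|S|$.
Multiplication by $p$ is bijective on $S/R$, so $S/R$ is an $R[1/p]$-module.

We claim that $S\not\subseteq Q$. If $R$ is local, then $S\cap Q=R\neq S$ by
slenderness. Otherwise take a prime $q$ not associated with $p$, and $r\in R$ with
$r\equiv1\pmod p$ and $r\equiv q\pmod{q^2}$. Let $\ell$ be a prime number other
than the characteristic of $k$. Then $r$ has an $\ell$th root in $S$ by Hensel's
Lemma, but has none in $Q$. This proves the claim. An element of $S\setminus Q$
generates a copy of $R$ in $S/R$, so $|S/R|\geq|R|$.

Let $B=R^{(\omega)}$, with standard basis $\{\epsilon_n\}$, and let
$N\subseteq R^\omega$ consist of the sequences which tend $p$-adically to $0$. Then
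$N/B$ is a torsion-free $R[1/p]$-module. It has rank $|S|$, because
$(r_n)\mapsto(p^nr_n)$ embeds $R^\omega$ in $N$ and $R^\omega/pR^\omega=k^\omega$.
Also $R^\omega$ is $\aleph_1$-free, since each submodule of finite rank projects
injectively into some $R^n$. All three parts will follow from this statement:

\smallskip
$(*)$ \textit{Let $\nu\leq\kappa$ and let $a_\gamma\in N$ ($\gamma<\nu$) be
linearly independent modulo $B$. For any $c_\gamma\in S$ ($\gamma<\nu$) there is
$(x_n)\in R^\omega$ such that $c_\gamma-\sum_na_\gamma(n)x_n\in R$ for all
$\gamma$.}
\smallskip

To prove it, define $M\subseteq N$ by $M/B=\bigoplus_\gamma R[1/p](a_\gamma+B)$.
This module is $\aleph_1$-free and $\kappa$-generated, hence Whitehead. So the map
$M\rightarrow S/R$ which kills $B$ and takes $a_\gamma$ to $c_\gamma+R$ lifts to
some $f:M\rightarrow S$. Let $x_n=f(\epsilon_n)$; it lies in $R$. For each $m$ and
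all large $l$ we have $a_\gamma-\sum_{n<l}a_\gamma(n)\epsilon_n\in p^mM$. Hence
$f(a_\gamma)=\sum_na_\gamma(n)x_n$, and $(*)$ follows.

(a) Take $\nu=\min(\kappa,|S|)$. By $(*)$, $R^\omega$ maps onto $(S/R)^\nu$. Hence
\[
|S|^\nu=|R|^\nu\leq|S/R|^\nu\leq|R|^{\aleph_0}=|S| .
\]
By Cantor's Theorem $\nu<|S|$, so $\nu=\kappa$.

For the other two parts fix an almost disjoint family
$\{A_\gamma:\gamma<2^{\aleph_0}\}$ of infinite subsets of $\omega$. Let
$a_\gamma(n)$ be $p^{n+1}$ if $n\in A_\gamma$, and $0$ otherwise. These sequences
are independent modulo $B$.

(b) If $k$ is countable, then $|S|=2^{\aleph_0}$ and we are done. Suppose $k$ is
uncountable. Let $R_0$ be the intersection of $S$ with the subfield of $Q$
generated by $p$. It is a countable discrete valuation ring with prime $p$, and
$S$ is the completion of a free $R_0$-module of rank $|k|$. Divide a basis of this
free module into $\aleph_1$ parts of size $|k|$. We obtain $R_0$-linear, hence
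continuous, maps $\iota_\gamma,\pi_\gamma:S\rightarrow S$ ($\gamma<\omega_1$) such
that $\pi_\gamma\iota_\gamma$ is the identity and each element of $S$ is killed by
all but countably many $\pi_\gamma$.

Given $c\in S$, apply $(*)$ with $c_\gamma=\iota_\gamma(c)$. We get
$x_n,r_\gamma\in R$ with
\[
\iota_\gamma(c)=r_\gamma+\sum_{n\in A_\gamma}p^{n+1}x_n\qquad(\gamma<\omega_1).
\]
Some $\pi_\gamma$ kills every $x_n$, and then $c=\pi_\gamma(r_\gamma)$. Thus
$S=\bigcup_{\gamma<\omega_1}\pi_\gamma(R)$. Since $R$ is uncountable, $|S|=|R|$.

(c) If $|R|\geq2^{\aleph_0}$, then $|R|=|S|>\kappa$ by (a) and (b). Otherwise apply
$(*)$ with $\nu=\min(\kappa,2^{\aleph_0})$ and $c_\gamma=\sum_{n\in A_\gamma}p^n$.
The elements $\sum_{n\in A_\gamma}p^n(1-px_n)$ then lie in $R$. They are distinct,
since the valuation of the difference of two of them is the least member of the
symmetric difference of their index sets. So $\nu\leq|R|<2^{\aleph_0}$, and
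$\nu=\kappa$. \qed

\medskip

Proposition \ref{step} enlarges the residue field, so it is of no use when the
completion is given in advance. We replace it by the next result, which uses
Liouville's device of lacunary series.

\begin{proposition}\label{inside}
Let $S$ be a complete discrete valuation ring with prime $p$ and quotient field
$L$, and suppose that $S$ is a tight extension of $R$. Let $L'$ be a subfield of
$L$ of size $<|S|$. Let (\ref{seq}) be given with $M$ $\aleph_1$-free of rank
$<|S|$, and let $b_i\in E$ ($i\in I$) lift a maximal independent subset of $M$.
Then there is an $R$-linear $f:E\rightarrow S$ with $f(e)=1$ such that the
$f(b_i)$ are algebraically independent over $L'$.
\end{proposition}

\noindent\textsc{Proof}. The $S$-module $H=S\otimes_RM$ is torsion-free, hence
Whitehead. So there is an $R$-linear $f_0:E\rightarrow S$ with $f_0(e)=1$.
Moreover $H$ is $\aleph_1$-free by (\ref{desc}), so $\bigcap_np^nH=0$. Thus $H$
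embeds in the completion of a free $S$-module of rank $|S|$, and by the two facts
recalled above this completion is isomorphic to $S^\omega$. List the coordinates
of an embedding $H\rightarrow S^\omega$ as $h_n:H\rightarrow S$ ($n\geq1$),
repeating each infinitely often. For $b\in E$ put
\[
G_b(X)=f_0(b)+\sum_{n\geq1}h_n(1\otimes\bar b)X^{n!}\in S[[X]] .
\]
The map $b\mapsto G_b$ is $R$-linear, and $G_e=1$.

We claim that the series $G_{b_i}$ are algebraically independent over $L$. Take
$r$ of them and write them as a vector $G=v_0+\sum_{n\geq1}v_nX^{n!}$ with
$v_n\in L^r$. For each $m$ the vectors $v_n$ ($n>m$) span $L^r$. Otherwise a
non-trivial $S$-linear combination of the independent elements $1\otimes\bar b_i$
would be killed by every $h_n$.

Suppose $P(G)=0$, where $P$ is a non-zero polynomial over $L$ of total degree
$\leq m$, and $m\geq1$. Choose $l>m$ so that $v_{m+1},\dots,v_l$ span $L^r$, and
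let $G^{(n)}$ denote the partial sum of $G$ through the term $v_nX^{n!}$. The
polynomial $P(G^{(l)})$ is divisible by $X^{(l+1)!}$ and has degree at most
$m\cdot l!<(l+1)!$, so it is zero. On the other hand,
\[
P\Big(G^{(m)}+\sum_{m<n\leq l}v_nY_n\Big)\in L[X,Y_{m+1},\dots,Y_l]
\]
is non-zero, because we have substituted into $P$ a surjective affine map over the
infinite field $L(X)$. Its monomials $X^j\prod Y_n^{j_n}$ satisfy $j<(m+1)!$ and
$j_n\leq m<n$. By uniqueness of expansion in the factorial base, the substitution
$Y_n=X^{n!}$ takes distinct such monomials to distinct powers of $X$. So
$P(G^{(l)})\neq0$. This contradiction proves the claim.

There are fewer than $|S|$ non-zero polynomials over $L'$ in variables indexed by
$I$. By the claim, each of them takes $(G_{b_i})_{i\in I}$ to a non-zero element of
$S[[X]][1/p]$. Such an element has finitely many zeros in $pS$, by the Weierstrass
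Preparation Theorem. Choose $s\in pS$ different from all these zeros, and let
$f(b)=G_b(s)$. \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{B}.} Part (1) follows from Proposition
\ref{nec}, since $|R|^\kappa=|S|^\kappa$ there. Part (2) follows from (1) and
Theorem \ref{A}. The necessity in (3) is Proposition \ref{nec}(a).

Now let $S$ be complete, with prime $p$ and quotient field $L$, and suppose that
$\lambda=|S|$ satisfies $\lambda^\kappa=\lambda$. Let $Q_0$ be the subfield of $L$
generated by $p$, and fix $z\in S\setminus Q_0$. We build a continuous chain of
subfields $Q_\alpha$ ($\alpha<\lambda$) of $L$ with
$|Q_\alpha|\leq|\alpha|+\kappa<\lambda$. The rings $R_\alpha=S\cap Q_\alpha$ are
discrete valuation rings with prime $p$, so all inclusions among them and $S$ are
tight. Use sets $T$, $T_\beta$ and list sequences as in the proof of Theorem
\ref{A}, with $\mu=\aleph_1$. Also list the cosets of $pS$ in $S$ with index set
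$T$.

If $\alpha\in T$, the coset of index $\alpha$ has size $\lambda$, so it contains an
element transcendental over $Q_\alpha(z)$. Adjoin this element to $Q_\alpha$ to get
$Q_{\alpha+1}$. If $\alpha\in T_\beta$, tensor the sequence of index $\alpha$ with
$R_\alpha$, apply Proposition \ref{inside} with $L'=Q_\alpha(z)$, and adjoin the
elements $f(b_i)$. Each element of $E$ has a non-zero scalar multiple in the span
of $e$ and the $b_i$, so $f(E)\subseteq S\cap Q_{\alpha+1}$. Thus the sequence
splits over $R_{\alpha+1}$.

In both cases $Q_{\alpha+1}=Q_\alpha(Y)$ with $Y$ algebraically independent over
$Q_\alpha(z)$. An equation $zg(Y)=h(Y)$, with $g\neq0$ and $h$ polynomials over
$Q_\alpha$, would give $z\in Q_\alpha$ on comparing coefficients. By induction,
then, $z$ lies in no $Q_\alpha$.

The union $R$ of the $R_\alpha$ is a discrete valuation ring with the same prime
and residue field as $S$, so its completion is $S$. It is slender because
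$z\notin R$, and it is a $W_\kappa$-ring by Lemma \ref{union}. \qed

\section{Proof of Theorem \ref{C}}

Here the ring stays fixed: it will be the $J_p$ of the ground model, and the
splittings will be added by forcing. We use Shelah's oracle chain condition
\cite[Chapter IV]{Sh98}, in the form set out in \cite[\S4]{BM}.

An \textit{oracle} $\mathfrak{M}$ is a sequence of countable transitive models
$\mathfrak{M}_\delta$ of a large fragment of ZFC, indexed by the countable limit
ordinals, such that $\delta$ is a countable ordinal of $\mathfrak{M}_\delta$ and
$\{\delta:A\cap\delta\in\mathfrak{M}_\delta\}$ is stationary for each
$A\subseteq\omega_1$. We need the following facts about partial orders of size
$\leq\aleph_1$.

\begin{enumerate}
\item[(O1)] $P$ is $\mathfrak{M}$-c.c.\ provided there is a bijection
$g:P\rightarrow\omega_1$ such that, for a club of $\delta$, each set $g^{-1}(A)$
with $A\subseteq\delta$ and $A\in\mathfrak{M}_\delta$ which is predense in
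$g^{-1}(\delta)$ is predense in $P$. The $\mathfrak{M}$-c.c.\ implies the c.c.c.

\item[(O2)] If $P$ is $\mathfrak{M}$-c.c., there is a $P$-name $\mathfrak{M}^*$ for
an oracle such that $P*\dot Q$ is $\mathfrak{M}$-c.c.\ whenever $\dot Q$ is forced
to be $\mathfrak{M}^*$-c.c. A finite support iteration of limit length $<\omega_2$
is $\mathfrak{M}$-c.c.\ if all its proper initial segments are.

\item[(O3)] Under $\diamondsuit$, for each non-meager set of reals there is an
oracle $\mathfrak{M}$ such that the set stays non-meager after any
$\mathfrak{M}$-c.c.\ forcing.
\end{enumerate}

Fact (O3) holds for subsets of $J_p$ as well, since digit expansions give a
homeomorphism between $J_p$ and $[0,1]$ once countable sets are removed.

The next proof is patterned on Shelah's forcing of isomorphisms between everywhere
non-meager sets of reals (\cite{Sh80}; see \cite[Lemma 4.5]{BM}). The universal
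sets for entire functions in \cite{SW} are an analytic counterpart of the ring we
obtain.

\begin{proposition}\label{force}
Let $R$ be a non-meager subring of $J_p$ which is a discrete valuation ring with
prime $p$. Let (\ref{seq}) be given with $M$ $\aleph_1$-free of rank $\aleph_1$.
For every oracle $\mathfrak{M}$ there is an $\mathfrak{M}$-c.c.\ partial order of
size $\aleph_1$ which forces (\ref{seq}) to split.
\end{proposition}

\noindent\textsc{Proof}. Let $b_\alpha\in E$ ($\alpha<\omega_1$) lift a maximal
independent subset of $M$. For $u\subseteq\omega_1$ let $E_u$ be the pure closure
in $E$ of $\{e\}\cup\{b_\alpha:\alpha\in u\}$. Each $x\in J_p^u$ determines an
$R$-linear map $f_x:E_u\rightarrow J_p[1/p]$ with $f_x(e)=1$ and
$f_x(b_\alpha)=x(\alpha)$. Let
\[
C_u=\{x\in J_p^u:f_x(E_u)\subseteq J_p\},
\]
with the product topology. We note two properties of these sets.

(i) \textit{If $u\subseteq v$, restriction $C_v\rightarrow C_u$ is onto and open.}
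It is onto because $E_v/E_u$ is torsion-free, so that
$\Ext^1_R(E_v/E_u,J_p)\cong\Ext^1_{J_p}(J_p\otimes_RE_v/E_u,J_p)=0$. In particular
each $C_u$ is non-empty, as $E_\emptyset=Re$. By its definition $C_u$ is then a
coset of a closed subgroup of $J_p^u$. So up to translation the restriction map is
a continuous epimorphism of compact groups, and such a map is open.

(ii) \textit{If $u$ is finite, $C_u$ is clopen in $J_p^u$.} Indeed, $E_u$ is
finitely generated because $M$ is $\aleph_1$-free. So
$p^mE_u\subseteq Re+\sum_{\alpha\in u}Rb_\alpha$ for some $m$, and then
$C_u+p^mJ_p^u=C_u$.

We shall choose countable sets $Y_\alpha\subseteq R$, each dense in $J_p$. For
$\beta\leq\omega_1$, let $P_\beta$ consist of the functions $q$ with finite domain
$u\subseteq\beta$ such that $q\in C_u$ and $q(\alpha)\in Y_\alpha$ for all
$\alpha\in u$. Order it by extension, and let $P=P_{\omega_1}$. By (i), (ii) and
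density, any $\alpha$ can be added to the domain of any condition. A generic filter
therefore gives $x\in R^{\omega_1}$ with $f_x(E)\subseteq J_p\cap R[1/p]=R$, and
$f_x$ splits (\ref{seq}). It remains to choose the $Y_\alpha$ so as to secure the
chain condition.

\smallskip
\textit{Claim. Let $\beta<\omega_1$, let $Y_\alpha$ be given for $\alpha<\beta$,
and let $\mathcal{D}$ be predense in $P_\beta$. There is a meager $Z\subseteq J_p$
such that $\mathcal{D}$ is predense in $P_{\beta+1}$ whenever
$Y_\beta\cap Z=\emptyset$.}
\smallskip

For $q\in P_\beta$ with domain $u$, let $V_q$ be the clopen set of all $y\in J_p$
such that $q\cup\{(\beta,y)\}\in C_{u\cup\{\beta\}}$. Let $U_q$ be the union of the
sets $V_r$, over all $r\in P_\beta$ which extend both $q$ and a member of
$\mathcal{D}$. This is an open subset of $V_q$, and we show that it is dense there.

Let $O\subseteq V_q$ be open and non-empty. By (i), the set
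\[
O'=\{x\rest\beta:x\in C_{\beta+1},\ x(\beta)\in O\}
\]
is open in $C_\beta$ and contains some $x_0$ extending $q$. Using (ii), choose a
finite $v$ with $u\subseteq v\subseteq\beta$ and a neighborhood $O''\subseteq C_v$
of $x_0\rest v$, open in $J_p^v$, such that each $x\in C_\beta$ with
$x\rest v\in O''$ lies in $O'$. Replace the coordinates $x_0(\alpha)$,
$\alpha\in v\setminus u$, by nearby points of $Y_\alpha$. This gives a condition
$q'\in O''$ extending $q$. Take $r\in P_\beta$ extending both $q'$ and a member of
$\mathcal{D}$. By (i), $r$ extends to a point of $C_\beta$, and that point lies in
$O'$. Hence $V_r$ meets $O$, as required.

So $Z=\bigcup_{q\in P_\beta}(V_q\setminus U_q)$ is meager. Suppose that
$Y_\beta\cap Z=\emptyset$. A condition in $P_{\beta+1}\setminus P_\beta$ has the
form $q\cup\{(\beta,y)\}$ with $y\in V_q\setminus Z\subseteq U_q$. Then $y\in V_r$
for some $r$ as in the definition of $U_q$, and $r\cup\{(\beta,y)\}$ extends both
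the given condition and a member of $\mathcal{D}$. The Claim is proved.

Finitely many integer translates of any non-empty open set cover $J_p$. Hence $R$
is non-meager in every such set, and $R\setminus Z$ is dense whenever $Z$ is
meager. We now choose the $Y_\beta$ by recursion, together with an increasing chain
of bijections $g_\beta:P_\beta\rightarrow\omega\beta$ ($\beta\geq1$). The latter
exist because each $P_{\beta+1}\setminus P_\beta$ is countably infinite.

At stage $\beta$ consider the countably many sets $\mathcal{D}=g_\delta^{-1}(A)$
such that $0<\delta=\omega\delta\leq\beta$, $A\subseteq\delta$,
$A\in\mathfrak{M}_\delta$, and $\mathcal{D}$ is predense in $P_\delta$. The
inductive hypothesis, which clearly persists at limits, is that all of them are
predense in $P_\beta$. Choose $Y_\beta\subseteq R$ countable, dense, and disjoint
from the meager sets which the Claim attaches to them. They are then predense in
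$P_{\beta+1}$. In the end $g=\bigcup g_\beta$ satisfies (O1) on the club of
non-zero $\delta$ with $\omega\delta=\delta$. \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{C}.} Start with a model of V = L, and let
$R$ be its ring of $p$-adic integers. In every generic extension $R$ is a subring
of $J_p$ and a discrete valuation ring with prime $p$. By (O3), fix an oracle
$\mathfrak{M}$ such that $\mathfrak{M}$-c.c.\ forcing keeps $R$ non-meager.

We define a finite support iteration of length $\omega_2$ whose proper initial
segments $\mathbb{P}_\xi$ are $\mathfrak{M}$-c.c.\ and of size $\leq\aleph_1$.
Since $2^{\aleph_1}=\aleph_2$, the usual bookkeeping presents each name for a
subset of $\omega_1$ at cofinally many stages. At stage $\xi$, work in the
extension by $\mathbb{P}_\xi$, where $R$ is non-meager. If the set presented codes
a sequence (\ref{seq}) with $M$ $\aleph_1$-free of rank $\aleph_1$, take that
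sequence. Otherwise take a split sequence with $M$ free of rank $\aleph_1$. Force
with the partial order which Proposition \ref{force} gives for this sequence and
the oracle $\mathfrak{M}^*$ of (O2). By (O2), the $\mathfrak{M}$-c.c.\ is
maintained at all stages below $\omega_2$.

The whole iteration is c.c.c., has size $\aleph_2$, and adds Cohen reals at
cofinally many stages. So in the final model
$2^{\aleph_0}=2^{\aleph_1}=\aleph_2$ and $|R|=\aleph_1$. In particular $R$ differs
from its completion $J_p$, and is slender.

In that model let $M$ be $\aleph_1$-free and $\aleph_1$-generated. If its rank is
countable, it is countably generated by Pontryagin's Criterion, and so is free.
Otherwise consider any sequence (\ref{seq}) ending in $M$. It is coded by a subset
of $\omega_1$, which by the c.c.c.\ lies in an intermediate model and is presented
at some later stage. The module $M$ is $\aleph_1$-free of rank $\aleph_1$ at that
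stage too, since cardinals are preserved and the condition in Pontryagin's
Criterion is absolute. So a splitting was added there. Hence $M$ is Whitehead, and
$R$ is a $W_{\aleph_1}$-ring. \qed

\end{document}
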